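\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\title{A short proof of the Darboux evaluations\\
of algebraic Gauss hypergeometric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\hpg}[3]{{}_2\mathrm{F}_{\!1}\!\left(\left.
  \genfrac{}{}{0pt}{}{#1}{#2}\right|#3\right)}
\newcommand{\proof}{\noindent{\bf Proof. }}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tet}{\varphi_{\rm tet}}
\newcommand{\oct}{\varphi_{\rm oct}}
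\renewcommand{\arraystretch}{1.25}

\begin{document}
\maketitle

\begin{abstract}
Vid\=unas expressed the tetrahedral, octahedral and icosahedral Gauss
hypergeometric functions as radical functions on coverings of minimal degree
4, 6 or 12, which have genus 0 or 1. We prove his theorem, including all 28
explicit evaluations, by an argument that can be checked by hand. The divisors
of two hypergeometric solutions are read off from the Schwarz map. For ten
Schwarz types this map comes from the standard equations by classical
transformations, and for the other four it comes from Galois conjugation.
No differential equation is solved on a covering curve, and no candidate
solutions are tested.
\end{abstract}

\section{Introduction}

The study of algebraic Gauss hypergeometric functions goes back to Schwarz
\cite{Sch} and Klein \cite{Kle}. This article gives a simpler proof of the
explicit forms that Vid\=unas \cite{Vid13} found for them.

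We write $E(e_0,e_1,e_\infty)$ for the equation
\begin{equation}\label{hpgde}
z(1-z)\,y''+\big(c-(a+b+1)z\big)\,y'-ab\,y=0
\end{equation}
with the exponent differences $e_0=1-c$, $e_1=c-a-b$, $e_\infty=b-a$ at
$z=0,1,\infty$, in this order. For $c\notin\ZZ$ it has the solutions
\[
y_1=\hpg{a,\ b}{c}{z},\qquad
y_2=z^{1-c}\,\hpg{a+1-c,\ b+1-c}{2-c}{z}.
\]
We call $s=y_2/y_1$ the \emph{Schwarz map}. Its monodromy group $G$ is the
\emph{projective monodromy} of the equation. We consider the groups
$G=A_4,S_4,A_5$, and put $m=3,4,5$ respectively. By \cite{Sch}, the following
14 \emph{main representatives} have these groups.
\begin{itemize}
\item Tetrahedral: $E(\frac13,\frac12,\frac13)$, $E(\frac13,\frac13,\frac23)$.
\item Octahedral: $E(\frac14,\frac12,\frac13)$, $E(\frac14,\frac14,\frac23)$.
\item Icosahedral: $E(\frac15,\frac12,\frac13)$, $E(\frac25,\frac12,\frac13)$,
$E(\frac15,\frac12,\frac25)$, $E(\frac25,\frac13,\frac13)$,
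$E(\frac15,\frac13,\frac23)$, $E(\frac15,\frac23,\frac15)$,
$E(\frac25,\frac13,\frac35)$, $E(\frac15,\frac13,\frac35)$,
$E(\frac25,\frac25,\frac25)$, $E(\frac15,\frac15,\frac45)$.
\end{itemize}
Schwarz also proved that the list is complete in the following sense. Take any
equation (\ref{hpgde}) with one of the three groups. After permuting its
singular points and multiplying its solutions by some $z^\alpha(1-z)^\beta$
with $\alpha,\beta\in\QQ$, its parameters $a,b,c$ differ by integers from those
of a main representative. That representative is its \emph{Schwarz type}.
The equations $E(\frac1m,\frac12,\frac13)$ are called \emph{standard}.

A function on a curve is \emph{radical} if some positive power of it is rational.

\begin{theorem}[Vid\=unas]\label{main}
Let $E$ be a hypergeometric equation with the projective monodromy
$G=A_4$, $S_4$ or $A_5$.
\begin{enumerate}
\item[(i)] The least degree of a covering $\varphi:D\to\PP^1$ on which a non-zero
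solution of $E$ becomes radical is $|G|/m=4$, $6$ or $12$. The covering of this
degree is unique up to isomorphism. It reduces the projective monodromy to a
cyclic group of order $m$.
\item[(ii)] Up to the order of the singular points, this covering depends only on
the Schwarz type, and it is the one given in \S\ref{formulas}. The curve $D$ has
genus $1$ for the seven icosahedral types without a half-integer exponent
difference, and genus $0$ for the other seven types.
\item[(iii)] The $28$ hypergeometric identities of \S\ref{formulas} hold.
\end{enumerate}
\end{theorem}

In \cite{Vid13} the coverings are computed with {\sf Maple} as fiber products.
On the genus 1 curves, possible divisors of radical solutions are listed with the
help of Mordell--Weil groups. The candidates are then tested against power series
or against the pulled-back differential equation. We replace this search by two
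observations.
\begin{itemize}
\item The zeros and poles of $s^m$ and $\varphi$ determine the divisors of both
solutions, by one closed formula (Lemma \ref{divisors}). This settles the ten
types that are reached from the standard equations by classical transformations.
\item Multiplying $a,b,c$ by an integer $k$ prime to 30 raises the radical
solutions to the $k$-th power, up to rational factors (Lemma \ref{conjugate}).
This settles the other four types.
\end{itemize}
What remains is to verify seven identities between rational functions and to
factor the polynomials that occur in the statement. We quote Schwarz's list,
Klein's identities (\ref{syzygy}) and the textbook facts in the Appendix.
No result of \cite{Vid13} is assumed.

Much of the raw material is not new. The formulas, the idea of comparing divisors
and, up to normalization, most of the relations in Table \ref{relations} come from
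\cite{Vid13}. Recovering solutions from the Schwarz map through the Wronskian
is classical, and the transformations we use are those of Kummer and Goursat
\cite{Gou}. Galois conjugation of hypergeometric groups appears in \cite{BH}.
Vid\=unas \cite[\S2.4]{Vid18} noted, for ${}_3\mathrm F_2$ functions, that it
preserves Darboux coverings. Lemma \ref{conjugate} sharpens that remark so that it
also determines the solutions. Lemma \ref{flat} rests on the known uniqueness of
flat metrics with prescribed cone points \cite{Tro}; see \cite{JV} for the link
with Belyi maps. For formulas within a Schwarz type, see \cite{OY,Mai,Vid08}.

The evaluations are stated in \S\ref{formulas}. The general lemmas are proved in
\S\ref{curves} and applied in \S\ref{derivation}.

\section{Hypergeometric formulas}\label{formulas}

For each main representative we give a covering $\varphi$ and evaluate
\[
F_1=y_1(\varphi),\qquad F_2=\varphi^{\,c-1}\,y_2(\varphi).
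\]
The pairs follow the order of the list above. The identities hold near the point
$o$ given by $x=0$, and each right-hand side denotes the branch equal to 1 there.

\subsection{Tetrahedral equations}

With $J_3=\dfrac{x(x+4)^3}{4(2x-1)^3}$ and $\tet=\dfrac{x(x+2)^3}{(2x+1)^3}$, we have
\begin{align*}
\hpg{-\frac1{12},\frac14}{\frac23}{J_3}&=(1-2x)^{-1/4},&
\hpg{\frac14,\frac7{12}}{\frac43}{J_3}&=\frac{(1-2x)^{3/4}}{1+x/4},\\
\hpg{-\frac16,\frac12}{\frac23}{\tet}&=(1+2x)^{-1/2},&
\hpg{\frac16,\frac56}{\frac43}{\tet}&=\frac{(1+2x)^{1/2}(1+x)^{1/3}}{1+x/2}.
\end{align*}

\subsection{Octahedral equations}

With $J_4=\dfrac{108x(1-x)^4}{(1+14x+x^2)^3}$ and
$\oct=\dfrac{27x(1+x)^4}{2(1+4x+x^2)^3}$, we have
\begin{align*}
\hpg{-\frac1{24},\frac7{24}}{\frac34}{J_4}&=(1+14x+x^2)^{-1/8},&
\hpg{\frac5{24},\frac{13}{24}}{\frac54}{J_4}&=\frac{(1+14x+x^2)^{5/8}}{1-x},\\
\hpg{-\frac1{12},\frac7{12}}{\frac34}{\oct}&=\frac{(1+x/2)^{1/4}}{(1+4x+x^2)^{1/4}},&
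\hpg{\frac16,\frac56}{\frac54}{\oct}&=\frac{(1+2x)^{1/4}(1+4x+x^2)^{1/2}}{1+x}.
\end{align*}

\subsection{Icosahedral equations}

Put $V=1+11x-x^2$, $H=1-228x+494x^2+228x^3+x^4$, $p=1+x-x^2$ and $q=1-4x-x^2$.
The coverings of genus 0 are
\[
J_5=-\frac{1728\,xV^5}{H^3},\qquad \varphi_2=-\frac{64\,x\,p^5}{(1-x^2)\,q^5}.
\]
(The first is called $\varphi_1$ in \cite{Vid13}.) They give
\begin{align*}
\hpg{-\frac1{60},\frac{19}{60}}{\frac45}{J_5}&=H^{-1/20},&
\hpg{\frac{11}{60},\frac{31}{60}}{\frac65}{J_5}&=\frac{H^{11/20}}{V},\\
\hpg{-\frac7{60},\frac{13}{60}}{\frac35}{J_5}&=\frac{1-7x}{H^{7/20}},&
\hpg{\frac{17}{60},\frac{37}{60}}{\frac75}{J_5}&=\frac{(1+x/7)\,H^{17/20}}{V^2},\\
\hpg{-\frac1{20},\frac7{20}}{\frac45}{\varphi_2}&=\frac{(1+x)^{7/20}}{(1-x)^{1/20}q^{1/4}},&
\hpg{\frac3{20},\frac{11}{20}}{\frac65}{\varphi_2}&=\frac{(1+x)^{3/20}(1-x)^{11/20}q^{3/4}}{p}.
\end{align*}

The other coverings are defined on four smooth cubics. On each of them $o=(0,0)$,
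and a bar denotes the involution $\xi\mapsto-\xi$.

On the curve $C_3:\ \xi^2=x(1+33x-9x^2)$ put
\[
\ell=1-9\xi+54x,\qquad r=1+21\xi-117x+9x\xi-234x^2,\qquad
\varphi_3=\frac{144\,\xi\,V(3x)^2\,\ell}{r^3}.
\]
Then
\begin{align*}
\hpg{-\frac1{30},\frac3{10}}{\frac35}{\varphi_3}&=\frac{\ell^{1/30}}{r^{1/10}},&
\hpg{\frac{11}{30},\frac7{10}}{\frac75}{\varphi_3}&=\frac{r^{11/10}}{\ell^{11/30}\,V(3x)},\\
\hpg{-\frac1{10},\frac{17}{30}}{\frac45}{\varphi_3}&=\frac{\ell^{13/30}}{r^{3/10}},&
\hpg{\frac1{10},\frac{23}{30}}{\frac65}{\varphi_3}&=\frac{r^{3/10}\,\ell^{7/30}\,(\xi+5x)}{\xi\,(1+9x)}.
\end{align*}

On the curve $C_4:\ \xi^2=x(1+5x-5x^2)$ put
\[
\begin{array}{lll}
g_1=1-\frac75\xi-9x-x^2,& g_2=1+\frac{18}5\xi-16x+x^2,\\
\multicolumn{3}{l}{g_3=1+50x-125\xi^2-450x\xi-500x^2,}\\
g_4=1-\frac35\xi-\frac{34}5x,& g_5=1+3\xi-20x,& g_6=1+5\xi+10x,\\
g_7=1+\frac{21}4\xi+\frac{41}4x,& g_8=1-\frac74\xi-\frac{15}2x,& g_9=1-3\xi+2x,
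\end{array}
\]
and $\varphi_4=\dfrac{432\,x\,g_1^5\,\bar g_3}{(5\xi+57x)\,g_2^5\,g_3}$. Then
\begin{align*}
\hpg{-\frac1{30},\frac16}{\frac45}{\varphi_4}&=\frac{g_4^{1/6}}{g_3^{1/30}g_5^{1/6}},&
\hpg{\frac16,\frac{11}{30}}{\frac65}{\varphi_4}&=\frac{g_3^{11/30}g_4^{1/6}g_5^{5/6}g_7}{(1-9x)\,g_6\,g_8},\\
\hpg{-\frac16,\frac{13}{30}}{\frac35}{\varphi_4}&=\frac{g_3^{13/30}g_9}{g_4^{1/6}g_5^{5/6}g_6},&
\hpg{\frac7{30},\frac56}{\frac75}{\varphi_4}&=\frac{g_2^{7/6}g_3^{7/30}g_6\,(1+x/25)^{5/6}}{g_1^2\,(1-5x)^{7/6}}.
\end{align*}

On the curve $C_5:\ \xi^2=x(1+x)(1+16x)$ put
\[
\varphi_5=-\frac{54\,(\xi+5x)^3(1-2\xi+6x)^5}{(1-16x^2)(\xi-5x)^2(1-2\xi-14x)^5}.
\]
Then
\begin{align*}
\hpg{-\frac1{15},\frac8{15}}{\frac45}{\varphi_5}&=
\frac{(1+4x)^{8/15}(\xi+5x)^{1/6}\,x^{1/15}}{(1-2\xi-14x)^{1/3}(\xi-3x)^{3/10}},\\
\hpg{\frac2{15},\frac{11}{15}}{\frac65}{\varphi_5}&=
\frac{(1-\xi+x)(1-2\xi-14x)^{2/3}(\xi+5x)^{1/6}(\xi-3x)^{13/10}}
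{(1+\xi+x)(1-2\xi+6x)(1+4x)^{13/15}\,x^{11/15}}.
\end{align*}

On the curve $C_6:\ \xi^2=x(1+x-x^2)$ put
$\varphi_6=\dfrac{16\,\xi\,p^2\,(1-\xi)^2}{(1+\xi+2x)(1+\xi-2x)^5}$. Then
\begin{align*}
\hpg{-\frac1{10},\frac3{10}}{\frac35}{\varphi_6}&=
\frac{(1-\xi+2x)^{2/15}(1+\xi+2x)^{1/30}(1-\xi)^{1/5}}{(1+\xi-2x)^{1/2}},\\
\hpg{\frac3{10},\frac7{10}}{\frac75}{\varphi_6}&=
\frac{(1+\xi+2x)^{7/30}(1+\xi)^{1/5}(1+\xi-2x)^{3/2}}{(1-\xi+2x)^{1/15}(1-\xi)^{2/5}\,p},\\
\hpg{-\frac1{10},\frac7{10}}{\frac45}{\varphi_6}&=
\frac{(1-\xi+2x)^{1/15}(1-\xi)^{3/5}}{(1+\xi+2x)^{7/30}(1+\xi-2x)^{1/2}},\\
\hpg{\frac1{10},\frac9{10}}{\frac65}{\varphi_6}&=
\frac{(\xi+2x+x^2)(1+\xi)^{1/10}(1-\xi)^{3/10}}
{\xi\,(1-\xi+2x)^{1/30}(1+\xi+2x)^{2/15}(1+\xi-2x)^{1/2}}.
\end{align*}

\section{Darboux curves}\label{curves}

\begin{definition}\rm
Let $y\neq0$ be a solution of $E$. The Riemann surface of $y'/y$ is a
\emph{Darboux curve} for $E$, and its projection to the $z$-line is a
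\emph{Darboux covering}.
\end{definition}

\subsection{Degree and uniqueness}

\begin{lemma}\label{degree}
For each $n\in\{1,2,3,m\}$ there is, up to isomorphism, exactly one Darboux
covering of degree $|G|/n$, and there are no others. It reduces the projective
monodromy to a cyclic group of order $n$. Any covering on which a non-zero
solution becomes radical factors through a Darboux covering.
\end{lemma}
\proof The function $y'/y$ determines $y$ up to a scalar. Its branches therefore
correspond to the $G$-orbit of the point $[y]$ on the projective line of solutions,
and its Riemann surface is the covering attached to the stabilizer of $[y]$.
View $G$ as the rotation group of a tetrahedron, an octahedron or an icosahedron.
The non-trivial stabilizers belong to vertices, edge midpoints and face centers,
and are cyclic of order $m$, $2$ and $3$. Stabilizers of equal order are conjugate
(on the tetrahedron, each vertex is opposite a face center).
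Finally, if $y$ becomes radical on a curve $D$, then $y'/y\in\CC(D)$. \qed

\subsection{Hypergeometric functions on Darboux curves}

Let $E$ be a main representative, so that $e_0,e_1,e_\infty>0$. Take a covering
$\varphi:D\to\PP^1$ and a point $o\in D$ with $\varphi(o)=0$, and put
$Y_i=y_i(\varphi)$ near $o$. We call $t\in\CC(D)$ a \emph{Schwarz function} of $E$
if $(Y_2/Y_1)^m$ is a constant multiple of $t$. The divisors of zeros and poles of
$t$ are written $t^*(0)$ and $t^*(\infty)$, and likewise for $\varphi$.

\begin{lemma}\label{divisors}
If $t$ is a Schwarz function of $E$, then $Y_1^{120},Y_2^{120}\in\CC(D)$ and
\begin{equation}\label{divY}
\dv Y_1=a\,\varphi^*(\infty)+\tfrac1m\,t^*(\infty),\qquad
\dv Y_2=a\,\varphi^*(\infty)+\tfrac1m\,t^*(0).
\end{equation}
\end{lemma}
\proof The Wronskian formula (\ref{wronskian}) gives
\[
Y_1^2\;d\big(t^{1/m}\big)=\mathrm{const}\cdot\varphi^{-c}(1-\varphi)^{c-a-b-1}\,d\varphi .
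\]
The denominators of all exponents here divide 60, which proves the first claim.
The smaller local exponent of $E$ is $a$ at infinity and $0$ at every other point.
So the least order of a pulled-back solution at a point $Z\in D$ is the coefficient
of $Z$ in $a\,\varphi^*(\infty)$. Since $Y_1,Y_2$ form a basis, this least order
equals $\min(\ord_ZY_1,\ord_ZY_2)$. On the other hand,
$\ord_ZY_2-\ord_ZY_1=\frac1m\ord_Zt$. These two equations give (\ref{divY}). \qed

As $F_1=Y_1$ and $F_2=\varphi^{c-1}Y_2$ are equal to 1 at $o$, both evaluations are
known as soon as we know the divisor of a Schwarz function.

\subsection{Standard equations and their transformations}

The next lemma is Riemann's principle for transforming hypergeometric equations.

\begin{lemma}\label{riemann}
Let $\psi$ be a non-constant rational function with $\psi(0)=0$. For $w\in\PP^1$,
let $e(w)$ be the branching order of $\psi$ at $w$ times the exponent difference of
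$E$ at $\psi(w)$, the latter being $1$ at regular points. Suppose that $e(w)=1$ for
$w\neq0,1,\infty$, and that $e(0)\notin\ZZ$. Then $s\circ\psi$ is a constant multiple
of the Schwarz map of $E\big(e(0),e(1),e(\infty)\big)$.
\end{lemma}
\proof Near $w$, a M\"obius transform of $s\circ\psi$ is the $e(w)$-th power of a
local coordinate. Hence the Schwarzian derivatives of the two maps differ by a
quadratic differential with at most simple poles at $0,1,\infty$ and no other poles.
Such a differential is zero, so the maps differ by a M\"obius transformation.
It is a scaling, because both maps are $z^{e(0)}$ times a holomorphic unit at $0$. \qed

Put $T=(1+x^2)(1+522x-10006x^2-522x^3+x^4)$. Klein's identities \cite{Kle} read
\begin{equation}\label{syzygy}
1-J_3=\frac{(2+10x-x^2)^2}{4(1-2x)^3},\qquad
1-J_4=\frac{(1+x)^2(1-34x+x^2)^2}{(1+14x+x^2)^3},\qquad
1-J_5=\frac{T^2}{H^3}.
\end{equation}
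By the Hurwitz formula, $J_m$ has no branching beyond what is visible above
$0,1,\infty$. So Lemma \ref{riemann} applies to $\psi=J_m$ and the standard equation.
It leads to $E(\frac1m,1,\frac1m)$, whose Schwarz map is $x^{1/m}$.
In the same way, it applies to five classical transformations:
\[
\begin{array}{l|l|l}
\psi & 1-\psi & \text{exponent differences}\\ \hline
\psi_1=4z(1-z) & (1-2z)^2 & (e,\frac12,e')\to(e,e,2e')\\
\psi_2=-\frac{4z}{(1-z)^2} & \frac{(1+z)^2}{(1-z)^2} & (e,\frac12,e')\to(e,2e',e)\\
\psi_3=\frac{z^2}{4(z-1)} & \frac{(2-z)^2}{4(1-z)} & (e,\frac12,e')\to(2e,e',e')\\
\psi_4=-\frac{27z}{(1-4z)^3} & \frac{(1-z)(1+8z)^2}{(1-4z)^3} & (e,\frac12,\frac13)\to(e,\frac12,2e)\\
\psi_5=-\frac{64z}{(1-z)(1-9z)^3} & \frac{(1+18z-27z^2)^2}{(1-z)(1-9z)^3} & (e,\frac12,\frac13)\to(e,\frac13,3e)
\end{array}
\]
Composing Schwarz maps, we obtain the following criterion.

\begin{corollary}\label{criterion}
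Let $\psi$ be the identity or a composition of these transformations, and suppose
that it takes $E(\frac1m,\frac12,\frac13)$ to $E$. If $\varphi$ and $t$ vanish at $o$
and $\psi(\varphi)=J_m(t)$, then $t$ is a Schwarz function of $E$.
\end{corollary}

The two longest identities $\psi(\varphi)=J_m(t)$ will be proved by comparing zeros only.

\begin{lemma}\label{flat}
Let $u,v$ be rational functions on a curve of genus $g$. Suppose that they have the
same zeros with the same orders $n_j$, that $\sum(n_j/6-1)=2g-2$, and that $u/v=1$ at
one of these zeros. If all zeros of $1-u$ and $1-v$ have even order, and all poles of
$u$ and $v$ have order divisible by $3$, then $u=v$.
\end{lemma}
\proof The differential $\omega_u=u^{-5/6}(1-u)^{-1/2}du$ has order $n_j/6-1$ at the
zeros of $u$ and non-negative order elsewhere. Its orders add up to $2g-2$, so it has
no further zeros. The same is true of $\omega_v$. Hence $\omega_u^6/\omega_v^6$ is
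constant, and it equals 1 at the distinguished zero. Integrating from that point gives
$\Theta(u)=\Theta(v)$, where
$\Theta(z)=\big(\int_0^z w^{-5/6}(1-w)^{-1/2}dw\big)^6=6^6z+O(z^2)$
is holomorphic and injective near $0$. \qed

\subsection{Conjugate Schwarz types}

In this subsection a prime marks the data of a second equation.

\begin{lemma}\label{conjugate}
Suppose that $E$ has a Schwarz function on $D$. Let $k$ be an integer prime to $30$,
and let $E'$ have parameters $\{a',b'\}\equiv\{ka,kb\}$ and $c'\equiv kc$ modulo $\ZZ$.
Then $Y'_i/Y_i^k\in\CC(D)$ for $i=1,2$.
\end{lemma}
\proof Let $\rho,\rho'$ be the monodromy representations in the bases $y_1,y_2$ and
$y_1',y_2'$. Choose an automorphism $\sigma$ of $\CC$ that raises the 120th roots of
unity to the $k$-th power. The representation $\sigma\rho$ is irreducible and has the
same local eigenvalues as $\rho'$, so the two are conjugate (see \S\ref{apphpg}).
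The conjugating matrix is diagonal, because both send the loop around $z=0$ to the
same non-scalar diagonal matrix.

Consider a loop on $D$ that avoids the fibers above $0,1,\infty$. By Lemma
\ref{divisors} it multiplies $Y_i$ by a 120th root of unity $\zeta_i$. It therefore
multiplies $Y_i'$ by $\sigma(\zeta_i)=\zeta_i^k$. Thus $Y_i'/Y_i^k$ is single-valued.
It has moderate growth, so it is rational. \qed

Suppose that $E'$ is also a main representative. By the lemma it has a Schwarz
function $t'$ on $D$, and (\ref{divY}) gives
\begin{equation}\label{class}
\tfrac1m\,t'^*(w)\ \sim\ \tfrac km\,t^*(w)+(ka-a')\,\varphi^*(\infty)
\qquad\text{for } w=0,\infty.
\end{equation}
Here $\sim$ means that the difference is the divisor of a rational function.
The left-hand side is effective. Hence \emph{it equals the fractional part of the
right-hand side plus an effective divisor $Z_w$ equivalent to the integer part}.
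In our applications $Z_w$ is zero or a single point.

\section{Derivation of the Darboux evaluations}\label{derivation}

\subsection{Functions on the genus 1 curves}

Let $\OO$ be the point at infinity. Table \ref{zeros} gives the zeros of the
polynomials used in \S\ref{formulas}. The remaining factors are, up to sign,
conjugates of these, or they depend on $x$ alone. The letters $P,Q$ denote sums of two
points and $R$ denotes a sum of four, each cut out by the stated equations.

To check the entry for a polynomial $f$, factor its norm $f\bar f\in\QQ[x]$.
The roots are the $x$-coordinates of the zeros, with multiplicity, and the equation
$f=0$ then gives $\xi$. For example,
\[
r\bar r=(1+9x)H(3x),\qquad g_3\bar g_3=(1-5x)^5(1-125x).
\]
All other norms have degree at most 4.

\begin{table}[t]
\small
\[
\begin{array}{|l|l||l|l|}\hline
\multicolumn{4}{|l|}{C_3:\quad N=(-\frac19,-\frac59),\ \ N'=(1,-5);\quad
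 P:\ V(3x)=\xi=0;\quad R:\ H(3x)=r=0}\\ \hline
\xi & o+P & \ell & 3N\\
\xi+5x & o+\bar N+N' & r & R+N\\ \hline\hline
\multicolumn{4}{|l|}{C_4:\quad A=(\frac1{125},\frac{57}{625}),\ \ B=(-25,285),\ \
 N=(1,1),\ \ N'=(-\frac15,\frac15),}\\
\multicolumn{4}{|l|}{\qquad\ \ K_1=(\frac15,\frac35),\ \ K_2=(\frac19,\frac{11}{27}),\ \
 K_3=(\frac{16}{49},-\frac{284}{343});}\\
\multicolumn{4}{|l|}{\qquad\ \ P:\ 1-15x-5x^2=g_8=0;\quad Q:\ 1-40x-5x^2=g_5=0}\\ \hline
5\xi+57x & o+\bar A+B & g_5 & Q+K_2\\
g_1 & P+\bar B+\bar K_1 & g_6 & N'+2\bar K_1\\
g_2 & Q+\bar B+K_1 & g_7 & N'+\bar K_2+K_3\\
g_3 & A+5\bar K_1 & g_8 & P+K_3\\
g_4 & B+\bar K_1+K_2 & g_9 & N+N'+K_2\\ \hline\hline
\multicolumn{4}{|l|}{C_5:\quad A=(\frac14,\frac54),\ \ B=(-\frac14,\frac34),\ \ K=(-1,0);}\\
\multicolumn{4}{|l|}{\qquad\ \ P:\ 1+12x+16x^2=1-2\xi+6x=0;\quad
 Q:\ 1-28x+16x^2=1-2\xi-14x=0}\\ \hline
\xi-5x & o+2A & 1-2\xi+6x & A+P\\
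\xi+3x & o+2B & 1-2\xi-14x & \bar A+Q\\
1-\xi+x & A+B+K & &\\ \hline\hline
\multicolumn{4}{|l|}{C_6:\quad A=(1,1),\ \ B=(-1,1);\quad P:\ p=\xi=0;\quad
 Q:\ q=1+\xi-2x=0}\\ \hline
\xi & o+P & 1+\xi+2x & 3B\\
1-\xi & 2A+B & 1+\xi-2x & A+Q\\
\xi+2x+x^2 & o+B+Q & &\\ \hline
\end{array}
\]
\caption{Zeros of polynomials on the four cubics}\label{zeros}
\end{table}

Adding entries of the table, we find $\varphi^*(0)=o+\OO+5P$ on all four curves, so
these coverings have degree 12. Their poles and their leading terms at $o$ are
\begin{equation}\label{poles}
\begin{array}{l|cccc}
\varphi&\varphi_3&\varphi_4&\varphi_5&\varphi_6\\ \hline
\varphi^*(\infty)&3R&A+B+5Q&B+\bar B+5Q&A+B+5Q\\
\text{leading term}&144\,\xi&\frac{432}5\,\xi&-54\,\xi&16\,\xi
\end{array}
\end{equation}

\subsection{Schwarz functions for ten types}\label{ten}

For the three standard equations, $t=x$ is a Schwarz function. By Corollary
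\ref{criterion}, seven more types are covered once we prove the relations in
Table \ref{relations}. We take them in turn.

\begin{table}[t]
\[
\begin{array}{|c|c|c|c|}\hline
\text{Equation}&\text{Curve}&\text{Relation}&t\\ \hline
E(\frac13,\frac13,\frac23)&\PP^1&\psi_1(\tet)=J_3(t)&-2x(1+x)\\
E(\frac14,\frac14,\frac23)&\PP^1&\psi_1(\oct)=J_4(t)&x(1+2x)/(2+x)\\
E(\frac15,\frac12,\frac25)&\PP^1&\psi_4(\varphi_2)=J_5(t)&-x(1-x)^2/(1+x)^2\\
E(\frac25,\frac13,\frac13)&C_3&\psi_3(\varphi_3)=J_5(t)&3x\\
E(\frac15,\frac23,\frac15)&C_4&\psi_2(\varphi_4)=J_5(t)&(5\xi-57x)/(x+25)\\
E(\frac15,\frac13,\frac35)&C_5&\psi_5(\varphi_5)=J_5(t)&-2(\xi-3x)^2/\big((\xi+3x)(1+4x)\big)\\
E(\frac25,\frac25,\frac25)&C_6&\psi_4(\psi_3(\varphi_6))=J_5(t)&-x(1-x)^2/(1+x)^2\\ \hline
\end{array}
\]
\caption{Schwarz functions from classical transformations}\label{relations}
\end{table}

\paragraph{The coverings $\tet$ and $\oct$.}
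The two relations follow by multiplying the factors
\begin{gather*}
1-\tet=\frac{(1+x)(1-x)^3}{(1+2x)^3},\qquad t+4=2(2+x)(1-x),\qquad 1-2t=(1+2x)^2;\\
1-\oct=\frac{(1-x)^4(2+x)(1+2x)}{2(1+4x+x^2)^3},\quad 1-t=\frac{2(1-x^2)}{2+x},\quad
1+14t+t^2=\frac{4(1+4x+x^2)^2}{(2+x)^2}.
\end{gather*}

\paragraph{The covering $\varphi_2$.}
Put $S=(1+x^2)(1+22x-6x^2-22x^3+x^4)$. We have
\begin{equation}\label{syz2}
(1-x^2)\,q^5+64\,x\,p^5=S^2,\qquad (1+x)^4\,V(t)=p\,q^2.
\end{equation}
In terms of $w=1/x-x$, the first identity is
$w(w-4)^5+64(w+1)^5=(w^2+4)(w^2+22w-4)^2$. It shows that the zeros of $1-\varphi_2$
have even order. The second shows that $J_5(t)$ has the same zeros as
$\psi_4(\varphi_2)$, namely of order 1 at $0,\infty$, of order 2 at $\pm1$, of order 5
at the roots of $p$, and of order 10 at the roots of $q$. Here $\sum(n_j/6-1)=-2$.
Both functions begin with $1728x$, so they are equal by Lemma \ref{flat}.

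\paragraph{The covering $\varphi_3$.}
For any $M$ and $W$ we have
\begin{equation}\label{quadr}
\psi_3\Big(\frac{2M}{W+M}\Big)=-\frac{M^2}{W^2-M^2}.
\end{equation}
Take $M=72\,\xi\,V(3x)^2$ and $W=T(3x)$. Then $W^2-M^2=H(3x)^3$ by (\ref{syzygy}), and
the right-hand side of (\ref{quadr}) is $J_5(3x)$. It remains to show that $W+M=r^3/\ell$.
The polynomial $W+M$ vanishes, to order 3, at just one point above each root of $H(3x)$.
This set of four points is defined over $\QQ$, and so is $R$. Since $H$ is irreducible
over $\QQ$ (even modulo 7), the set is $R$ or $\bar R$. Hence $r^3/\ell=W\pm M$,
and the expansion $r^3/\ell=1+72\xi+\dots$ at $o$ selects the plus sign.

\paragraph{The covering $\varphi_6$.}
Take $M=8\xi p^2$ and $W=S$ in (\ref{quadr}). By (\ref{syz2}) we have
$S^2-M^2=(1-x^2)q^5$, and the right-hand side of (\ref{quadr}) is $\varphi_2$.
At $A$ and $B$ we have $S=-8=-M$. On $Q$ we have $p=5x$ and $S=-200x^2\xi=-M$.
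So $S+M$ has the zeros $A+B+5Q$, and $2M/(S+M)$ has the same divisor and leading term as
$\varphi_6$. Therefore $\psi_3(\varphi_6)=\varphi_2$, and the relation follows from the
one for $\varphi_2$.

\paragraph{The covering $\varphi_4$.}
Here $\dv t=o+A-\OO-B$. Eliminating $\xi$ gives $125x^2+(t^2+114t-1)x+25t^2=0$, a
quadratic in $x$ with the discriminant $H(t)$. So $\eta=1-114t-t^2-250x$ satisfies
$\eta^2=H(t)$. By (\ref{syzygy}),
\[
\varphi=\frac{T(t)-\eta^3}{T(t)+\eta^3}\qquad\text{satisfies}\qquad\psi_2(\varphi)=J_5(t).
\]
The zeros and poles of $\varphi$ are thus the zeros of $J_5(t)$, with the same orders.
Such a point is a zero if $\eta^3/T(t)=1$ there, and a pole if $\eta^3/T(t)=-1$.
This ratio is $1$ at $o,\OO$ and $-1$ at $A,B$. At the four points where $V(t)=0$ we have
\[
\eta=-125t-250x,\qquad H(t)=25(2+11t)^2,\qquad T(t)=-125(2+11t)^3.
\]
So the zeros among them satisfy $25x=1-7t$, and the poles satisfy $25x=-1-18t$.
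Eliminating $t$ identifies them as $P$ and $Q$ respectively. Finally
$\varphi=\frac{432}5\xi+\dots$ at $o$, whence $\varphi=\varphi_4$ by (\ref{poles}).

\paragraph{The covering $\varphi_5$.}
Put $X=\xi^2/x^2=1/x+17+16x$ and $U=\dfrac{\xi(1-4x)}{x(1+4x)}$. Then
\[
(X-9)(U^2-25)=(X-5)(X-45),
\]
with $(X,U)=(5,-5)$ on $P$ and $(X,U)=(45,5)$ on $Q$. The function $U$ has simple poles
at $o,\OO,B,\bar B$. It follows that
\[
\lambda=\frac{(X-9)(U-5)}{2(X-5)},\qquad \mu=\frac{(X-9)(U+5)}{2(X-45)}
\]
have the divisors $B+\bar B-o-\OO+Q-P$ and $B+\bar B-o-\OO+P-Q$ respectively.
Both begin with $1/(2\xi)$ at $o$, so $\varphi_5=-27\mu^2/\lambda^3$ by (\ref{poles}).

From $\lambda\mu=(X-9)/4$ we get $\lambda+1/\mu=(U-5)/2$ and $\mu-9/\lambda=(U+5)/2$. Hence
\begin{equation}\label{pq}
\mu-1/\mu=\nu+5,\qquad\text{where } \nu=\lambda+9/\lambda .
\end{equation}
Consequently
\[
(\lambda^3+27\mu^2)(\lambda^3+27\mu^{-2})
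=\lambda^3\big(\nu^3-27\nu+27(\nu+5)^2+54\big)=\lambda^3(\nu+9)^3 .
\]
At a zero of $1-\varphi_5$, both $\lambda$ and $\mu$ are finite and non-zero, and the first
factor on the left vanishes. The second factor does not, since otherwise $\mu^4=1$ and
$\mu-1/\mu=-4$. So the zeros of $1-\varphi_5$ have order divisible by 3.

Next, $\dv t=o+3\bar B-\OO-3B$. The function $h=t-1/t-11=-V(t)/t$ has degree 8.
Using $\xi^2-9x^2=x(1+4x)^2$, we find
\[
h=\frac{(\xi+3x)^3-4x(\xi-3x)^3}{2x^2(1+4x)^3}-11=\frac{(X+27)U-13X+225}{2(X-9)},\qquad
h\bar h=-\frac{(X-5)(X-45)^3}{4(X-9)^3}.
\]
On $P$ and $Q$ the function $h$ vanishes and $\bar h$ does not, so $h^*(0)=P+3Q$.
Thus $J_5(t)$ and $\psi_5(\varphi_5)$ have the same zeros $o+\OO+3B+3\bar B+5P+15Q$, with
$\sum(n_j/6-1)=0$. Both begin with $3456\,\xi$, so they are equal by Lemma \ref{flat}.

\medskip
Two of these substitutions are familiar from Ramanujan's work. The function $-t$ used for
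$\varphi_2$ is his parametrization of the fifth power of the Rogers--Ramanujan continued
fraction \cite[Ch.~1]{AB}. Equation (\ref{pq}) is his eta-function identity of level 15
\cite[Ch.~25]{Ber}.

\subsection{Schwarz functions for the other four types}\label{four}

Each remaining main representative $E'$ is conjugate, in the sense of Lemma
\ref{conjugate}, to an equation $E$ already treated. For $w=\infty$, the right-hand side of
(\ref{class}) splits as follows.
\[
\begin{array}{c|c|c|r|r|l|l}
\text{Curve}&E&E'&k&ka-a'&\text{fractional part}&\text{integer part}\\ \hline
\PP^1&E(\frac15,\frac12,\frac13)&E(\frac25,\frac12,\frac13)&7&0&\frac25[\infty]&[\infty]\\
C_3&E(\frac25,\frac13,\frac13)&E(\frac15,\frac13,\frac23)&13&-\frac13&\frac15\OO&5\OO-R\\
C_4&E(\frac15,\frac23,\frac15)&E(\frac25,\frac13,\frac35)&-13&\frac35&
 \frac25\OO+\frac35A&3Q-2B-3\OO\\
C_6&E(\frac25,\frac25,\frac25)&E(\frac15,\frac15,\frac45)&-7&\frac45&
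 \frac15\OO+\frac45A+\frac15\bar B&4Q-2B-3\bar B-3\OO
\end{array}
\]
For $w=0$, replace $[\infty]$ and $\OO$ by $o$, and interchange the letters $A$ and $B$.

On $C_6$ the integer parts have degree 0, so $Z_0=Z_\infty=0$.

On $C_3$ and $C_4$ they have degree 1, so each is equivalent to exactly one point.
In both cases $Z_\infty=N$, because
\[
\dv r=N+R-5\OO,\qquad \dv\frac{g_4^2\,g_9}{g_5^3\,g_6}=N-3Q+2B+3\OO .
\]
We have $2o\sim2\OO$, and on $C_4$ also $B-A\sim o-\OO$ by the divisor of $t$.
Hence $Z_0\sim N+o-\OO$ on both curves. The points $o,N,\bar N'$ are collinear, so $Z_0=N'$.

On $\PP^1$, each of $Z_0,Z_\infty$ is a point. By (\ref{divY}), the two evaluations for
$E(\frac25,\frac12,\frac13)$ therefore have the form
\[
F_1=(1+\kappa_1x)\,H^{-7/20},\qquad F_2=(1+\kappa_2x)\,H^{17/20}\,V^{-2}.
\]
Since $J_5=-1728x+\dots$, the coefficients of $x$ give $\frac{364}5=\kappa_1+\frac{399}5$ and
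$-\frac{7548}{35}=\kappa_2-\frac{1079}5$. So $\kappa_1=-7$ and $\kappa_2=\frac17$, as claimed
in \S\ref{formulas}.

\subsection{The hypergeometric evaluations}

We can now prove Theorem \ref{main}, starting with part (iii).

For the other six types of genus 0, write $\varphi=\Phi_0/\Phi_\infty$ and $t=t_0/t_\infty$
as quotients of coprime polynomials. Up to constant factors, (\ref{divY}) says that
\[
F_1=\Phi_\infty^{\,a}\;t_\infty^{1/m},\qquad
F_2=\Phi_\infty^{\,a+1-c}\;\Phi_0^{\,c-1}\;t_0^{1/m}.
\]
With $t=x$ or with $t$ from Table \ref{relations}, these are the formulas of \S\ref{formulas}.

\begin{table}[t]
\[
\begin{array}{|c|c|l|l|}\hline
\text{Curve}&\text{Equation}&t^*(\infty)\text{, then }t^*(0)&\dv F_1\text{, then }\dv F_2\\ \hline
C_3&E(\frac25,\frac13,\frac13)&2\OO&-\frac1{10}R\\
&&2o&\frac{11}{10}R-2P\\ \hline
C_3&E(\frac15,\frac13,\frac23)&\OO+5N&N-\frac3{10}R\\
&&o+5N'&N'+\frac3{10}R-P\\ \hline
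C_4&E(\frac15,\frac23,\frac15)&\OO+B&-\frac1{30}A+\frac16B-\frac16Q\\
&&o+A&\frac{11}{30}A+\frac16B+\frac56Q-P\\ \hline
C_4&E(\frac25,\frac13,\frac35)&2\OO+3A+5N&N+\frac{13}{30}A-\frac16B-\frac56Q\\
&&2o+3B+5N'&N'+\frac7{30}A+\frac56B+\frac76Q-2P\\ \hline
C_5&E(\frac15,\frac13,\frac35)&\OO+3B&\frac8{15}B-\frac1{15}\bar B-\frac13Q\\
&&o+3\bar B&\frac2{15}B+\frac{11}{15}\bar B+\frac23Q-P\\ \hline
C_6&E(\frac25,\frac25,\frac25)&2\OO+2B+2\bar B&-\frac1{10}A+\frac3{10}B+\frac25\bar B-\frac12Q\\
&&2o+2A+2\bar A&\frac7{10}A+\frac25\bar A+\frac3{10}B+\frac32Q-2P\\ \hline
C_6&E(\frac15,\frac15,\frac45)&\OO+4A+\bar B&\frac7{10}A-\frac1{10}B+\frac15\bar B-\frac12Q\\
&&o+\bar A+4B&\frac1{10}A+\frac15\bar A+\frac9{10}B+\frac12Q-P\\ \hline
\end{array}
\]
\caption{Divisors of the evaluations in genus 1 (the last column omits $\OO$)}\label{result}
\end{table}

For genus 1, Table \ref{result} collects the divisors of the Schwarz functions found in
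\S\ref{ten} and \S\ref{four}. Its last column follows from (\ref{divY}) and (\ref{poles}).
Adding entries of Table \ref{zeros} shows that the right-hand sides in \S\ref{formulas} have
these same divisors away from $\OO$. The longest such sum, for the second formula on $C_4$, is
\begin{multline*}
\tfrac{11}{30}(A+5\bar K_1)+\tfrac16(B+\bar K_1+K_2)+\tfrac56(Q+K_2)+(N'+\bar K_2+K_3)\\
-(K_2+\bar K_2)-(N'+2\bar K_1)-(P+K_3)=\tfrac{11}{30}A+\tfrac16B+\tfrac56Q-P .
\end{multline*}
The orders at $\OO$ then agree as well, because the degrees are zero. The two sides of each
identity are thus radical functions with the same divisor and the same value at $o$.
This proves (iii).

Each covering of \S\ref{formulas} has degree $|G|/m$ and makes $y_1$ radical for its main
representative. By Lemma \ref{conjugate} with $k=1$, it does the same for all equations whose
parameters differ from those by integers, and hence for the whole Schwarz type.
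Lemma \ref{degree} shows that no covering of smaller degree has this property. It also shows
that ours is the unique Darboux covering of degree $|G|/m$, with cyclic projective monodromy
of order $m$. The genus is visible in \S\ref{formulas}. This proves (i) and (ii). \qed

\section{Appendix}

These are the standard facts used above.

\subsection{Algebraic curves}

Curves are smooth, connected and projective over $\CC$. A radical function has a divisor of
degree zero with rational coefficients, and this divisor determines it up to a constant factor.
On a smooth cubic in Weierstrass form, every divisor of degree 1 is equivalent to exactly one
point, and the sum of the three points on a line is equivalent to $3\OO$.

\subsection{Hypergeometric equations}\label{apphpg}

The local exponents of (\ref{hpgde}) at $0,1,\infty$ are $\{0,1-c\}$, $\{0,c-a-b\}$ and
$\{a,b\}$. An exponent $\theta$ gives the eigenvalue $\exp(2\pi i\theta)$ of the local monodromy.
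The Wronskian is
\begin{equation}\label{wronskian}
y_1^2\,\frac{d}{dz}\Big(\frac{y_2}{y_1}\Big)=(1-c)\,z^{-c}(1-z)^{c-a-b-1}.
\end{equation}
If $G=A_4$, $S_4$ or $A_5$, the monodromy representation is irreducible, since $G$ fixes no
point of $\PP^1$.

Two representations $\pi_1(\PP^1\setminus\{0,1,\infty\})\to\mathrm{GL}_2(\CC)$ with the same local
eigenvalues are conjugate if one of them is irreducible. This is Riemann's rigidity theorem;
see also \cite[\S3]{BH}. It holds because the characteristic polynomials of two invertible
$2\times2$ matrices and of their product determine the trace of every word in them, by the
Cayley--Hamilton theorem.

\end{document}
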